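\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\FF{{\mathbb F}}
\newcommand\fug{\mathrm{fug}}
\newcommand\pos{\mathrm{pos}}
\newcommand\row{\mathrm{row}}
\newcommand\col{\mathrm{col}}
\newcommand\qbin[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem*{rmk*}{Remark}
\newtheorem*{ex*}{Example}
\title{Honeycombs for triples of flags}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a honeycomb formula for all structure constants of the finite and affine $q$-Schur algebras, and so for the Hall polynomials of linear and cyclic quivers. The honeycombs are three-dimensional, and carry the fugacities found by Zinn-Justin for ordinary Hall polynomials. We use them to show that the solution of Horn's problem does not extend to flags: deciding whether a Bruhat cell of $GL_n$ lies in the product of two others is NP-complete, and there is no saturation factor independent of the rank.
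\end{abstract}
\maketitle

\section{Introduction}
\subsection{Flags and structure constants}\label{sec:flags}
Let $q$ be a prime power. We work in two settings at once.
\begin{itemize}
\item In the {\em finite}\/ setting, $V=\FF_q^N$. A flag is an increasing sequence $(F_i)_{i\in\ZZ}$ of subspaces, equal to $0$ for $i\ll0$ and to $V$ for $i\gg0$.
\item In the {\em periodic}\/ setting, $V=\FF_q((\pi))^N$. A flag of period $\ell\ge1$ is an increasing sequence of $\FF_q[[\pi]]$-lattices such that $F_{i-\ell}=\pi F_i$.
\end{itemize}
All dimensions are over $\FF_q$. The orbits of $GL(V)$ on pairs of flags are classified \cite{BLM,Lus} by the matrix
\[
\pos(F,G)_{ij}=\dim\frac{F_i\cap G_j}{F_{i-1}\cap G_j+F_i\cap G_{j-1}}.
\]
Given two flags with $\pos(F,H)=C$, we study the numbers
\[
c^{A,B}_C=\#\{G:\ \pos(F,G)=A,\ \pos(G,H)=B\}.
\]
In the periodic setting, $F,G,H$ have given periods $\omega_1,\omega_2,\omega_3$, and we put $\omega=(\omega_1,\omega_2,\omega_3)$. In the finite setting we put $\omega=0$.

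The $c^{A,B}_C$ are the structure constants of the finite and affine {\em $q$-Schur algebras}. For complete flags, $A,B,C$ are (affine) permutations, and $c^{A,B}_C$ is the coefficient of $T_C$ in the product $T_AT_B$ of the Iwahori--Hecke algebra. They also include the {\em Hall polynomials}\/ of the linearly oriented quiver of type $A$ and, for $\omega=(n,n,n)$, of the cyclic quiver with $n$ vertices \cite{Lus,VV}. Indeed every nilpotent representation has the form $H/F$ with $F_i\subset H_i$. Its subrepresentations are the $G/F$ with $F_i\subset G_i\subset H_i$, and the off-diagonal entries of $C,A,B$ are the multiplicities of the indecomposables in $H/F$, $G/F$, $H/G$.

The case $\omega=(1,1,1)$ is that of the classical Hall polynomials \cite{Mac}, and it is well understood. Zinn-Justin \cite{ZJ} writes them as sums over honeycombs of products of local fugacities. They vanish exactly when the Littlewood--Richardson coefficient does \cite{Kle}. By the saturation theorem of Knutson and Tao \cite{KT}, nonvanishing is therefore governed by Horn's linear inequalities, and it can be decided in polynomial time \cite{DM,MNS}.

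Less is known in general. The $c^{A,B}_C$ are polynomials in $q$ \cite{BLM,Lus,Rin,Guo}, with closed formulae when one factor corresponds to a semisimple representation \cite{BLM,DF}. At $q=1$ they are given by Schur's product rule \cite{Gre}. For complete flags they are sums over subwords of a reduced word \cite{Kaw,Deo,Cur}, or over arrays of triple intersection dimensions \cite{SSV}. When one of the three permutations is the longest one, nonvanishing reduces to the Bruhat order. This leaves two problems, which to our knowledge were open: to find a closed formula for arbitrary $A,B,C$, and to find out whether nonvanishing obeys a theorem of Horn type. We solve the first and answer the second in the negative.

\subsection{Honeycombs}
Let $e_1,e_2,e_3$ be the standard basis of $\ZZ^3$. A {\em honeycomb}\/ is a function $\Gamma:\ZZ^3\to\ZZ$, invariant under translation by $\omega$ and with finite support modulo $\omega$, such that
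\begin{equation}\label{eq:m}
m_s(v):=\sum_{x\ge0}\Gamma(v-xe_s)\ \ge\ 0\qquad(v\in\ZZ^3,\ s=1,2,3).
\end{equation}
One should picture $m_s(v)$ as the multiplicity of a segment from $v$ to $v+e_s$. Six segments meet at $v$, and the difference $m_s(v)-m_s(v-e_s)$ is the same in the three directions. For $\omega=(1,1,1)$, the quotient $\ZZ^3/\ZZ\omega$ is the triangular lattice and these are the integral honeycombs of \cite{KT}. The {\em boundaries}\/ of $\Gamma$ are the matrices
\[
A_{ij}=\sum_k\Gamma(i,j,k),\qquad B_{jk}=\sum_i\Gamma(i,j,k),\qquad C_{ik}=\sum_j\Gamma(i,j,k).
\]

For a vertex $v=(i,j,k)$, let $\lambda(v)=\sum_{i'\le i,\,k'\le k}\Gamma(i',j,k')$, and write
\begin{equation}\label{eq:labels}
\begin{gathered}
a=m_1(v-e_1),\qquad b=m_3(v-e_3),\qquad d=m_2(v-e_2),\qquad d'=m_2(v),\\
\delta=\lambda(v-e_1-e_3).
\end{gathered}
\end{equation}
The {\em fugacity}\/ of $v$ is $q^{\delta d}f(a,b,d,d')$, where
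\begin{equation}\label{eq:f}
f(a,b,d,d')=\sum_{s=0}^{\min(b,d)}(-1)^s q^{\binom s2+a(d-s)}\qbin bs\qbin{b+d'-s}{d-s}
\end{equation}
and the brackets are $q$-binomial coefficients. Some values are listed in Appendix~\ref{app:fug}. We define $\fug(\Gamma)$ as the product of the fugacities of all $v\in\ZZ^3/\ZZ\omega$. We shall see that only finitely many factors differ from $1$.

\begin{thm}\label{thm:rule}
In both settings,
\[
c^{A,B}_C=\sum\big\{\fug(\Gamma):\ \Gamma\text{ honeycomb with boundaries }A,B,C\big\}.
\]
The sum is finite, and each term is positive for every prime power $q$.
\end{thm}

\begin{ex*}
Take $\omega=0$, and let $A=B$ be the matrix of the transposition $s\in\mathcal S_2$. If $C$ is the identity, the only honeycomb takes the value $1$ at $(1,2,1)$ and $(2,1,2)$. If $C=A$, it takes the value $1$ at $(1,2,2)$, $(2,1,2)$, $(2,2,1)$ and the value $-1$ at $(2,2,2)$. In both cases only $(2,2,2)$ has a nontrivial fugacity, and we find $T_s^2=q+(q-1)T_s$.
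\end{ex*}

\begin{ex*}
Take $\omega=(1,1,1)$, with coordinates $(i-j,j-k)$, and let $A,B,C$ record the parts of $(2,1,0)$, $(2,1,0)$, $(3,2,1)$. There are two honeycombs. The first equals $1$ at $(2,0),(1,2),(0,1)$, and has fugacity $q^2+q-1$ at $(1,1)$. The second equals $1$ at $(2,1),(1,0),(0,2)$, and has fugacity $q$ at $(1,2)$ and at $(0,1)$. The Hall polynomial is $2q^2+q-1$.
\end{ex*}

\begin{rmk*}
Put $t=1/q$ and $\varphi_n=\prod_{r=1}^n(1-t^r)$. Then \eqref{eq:f} reads
\[
f=q^{d(a+b+d'-d)}\frac{\varphi_b}{\varphi_{b+d'-d}}\sum_s(-1)^st^{s(a+d'-d)+s(s+1)/2}\frac{\varphi_{b+d'-s}}{\varphi_s\,\varphi_{b-s}\,\varphi_{d-s}}.
\]
The last sum is the fugacity of \cite{ZJ}, and the ratio in front of it telescopes along lines of direction $e_3$. At $q=1$ one has $f=\binom{d'}{d}$, so that only nonnegative $\Gamma$ survive and we recover Schur's product rule. Series of this kind also solve the tetrahedron equation \cite{KV} and describe changes of PBW basis \cite{KOY}. We do not use this.
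\end{rmk*}

\subsection{Nonvanishing}
By Theorem~\ref{thm:rule}, $c^{A,B}_C\ne0$ if and only if a honeycomb exists. In the finite setting, some multiple $(rA,rB,rC)$ therefore has a nonzero structure constant if and only if the linear program \eqref{eq:m}, with the given boundaries, has a rational solution. For $\omega=(1,1,1)$, saturation says that one can always take $r=1$. For flags the situation is quite different.

\begin{thm}\label{thm:NP}
The following problem is NP-complete: given $x,y,z\in\mathcal S_n$, decide whether $T_z$ occurs in $T_xT_y$. Equivalently, decide whether $\mathbf Bz\mathbf B\subset\mathbf Bx\mathbf B\cdot\mathbf By\mathbf B$, where $\mathbf B\subset GL_n(\FF_q)$ is the upper triangular subgroup.
\end{thm}

\begin{thm}\label{thm:sat}
For every $p\ge2$ there are finite matrices $A,B,C$ such that, for $r\ge1$,
\[
c^{rA,rB}_{rC}\ne0\quad\Longleftrightarrow\quad p\text{ divides }r.
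\]
For $p=2$ they can be taken to be permutation matrices.
\end{thm}

Theorem~\ref{thm:sat} shows that the nonvanishing triples are not the lattice points of a convex set. Theorem~\ref{thm:NP} shows that, unless $\mathrm{NP}=\mathrm{coNP}$, no system of obstructions checkable in polynomial time can replace Horn's inequalities.

We may shift the indices so that $H$ makes all its jumps before $G$, and $G$ before $F$. Every finite $c^{A,B}_C$ is then a Hall number of a linear quiver. So deciding whether three representations of such a quiver fit into a short exact sequence is NP-hard, and this problem has no saturation factor either. The number of vertices is unbounded in these statements. We do not know whether saturation holds for the cyclic quiver with two vertices.

\subsection{Plan of proof}
The method of \cite{ZJ}, which builds on \cite{KTW}, is to lift planar honeycombs to a solid and then to excavate the solid, one small polyhedron at a time. Each step is an identity of linear algebra, and need not be a bijection. In \cite{ZJ} the solid is a tetrahedron and serves to prove associativity. Here the honeycombs themselves fill a solid, which we excavate one cube at a time.

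To a triple of flags we attach a honeycomb $\Gamma(F,G,H)$, built from the dimensions of the spaces $F_i\cap G_j\cap H_k$. For complete flags such arrays were studied in \cite{SSV,EL,BV}, and for single lattices a related stratification by hives appears in \cite{Kam}.

\begin{prop}\label{prop:count}
The boundaries of $\Gamma(F,G,H)$ are $\pos(F,G)$, $\pos(G,H)$, $\pos(F,H)$. If $\Gamma$ is any honeycomb with third boundary $\pos(F,H)$, then the number of $G$ with $\Gamma(F,G,H)=\Gamma$ is $\fug(\Gamma)$, and it is positive.
\end{prop}

Only finitely many $G$ have a given position with respect to $F$, so Theorem~\ref{thm:rule} follows.

Secondly, we encode linear inequalities in honeycombs. A {\em system}\/ consists of integers $0\le m_0\le m$, subsets $S_1,\dots,S_m$ of $\{1,\dots,n\}$ and positive integers $w_1,\dots,w_m$. We call the index $c$ {\em positive}\/ if $c\le m_0$, and {\em negative}\/ otherwise. A {\em solution of level $r$}\/ is a list of integers $0\le\xi_1,\dots,\xi_n\le r$ such that
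\begin{equation}\label{eq:system}
\sum_{\alpha\in S_c}\xi_\alpha\ge rw_c\quad(c\text{ positive}),\qquad\sum_{\alpha\in S_c}(r-\xi_\alpha)\ge rw_c\quad(c\text{ negative}).
\end{equation}

\begin{prop}\label{prop:encode}
From a system one can construct finite matrices $A,B,C$, in time polynomial in $n+\sum_c w_c$, such that for all $r\ge1$ one has $c^{rA,rB}_{rC}\ne0$ if and only if there is a solution of level $r$. If all $w_c$ equal $1$, then $A,B,C$ are permutation matrices.
\end{prop}

Theorems~\ref{thm:NP} and \ref{thm:sat} are deduced as follows. The {\em set splitting}\/ problem asks whether $\{1,\dots,n\}$ can be coloured with two colours so that no set in a given family is monochromatic. It is NP-complete \cite[SP4]{GJ}. List each set of the family twice, once with a positive and once with a negative index, and take all $w_c=1$. The solutions of level $1$ are the required colourings, so the problem of Theorem~\ref{thm:NP} is NP-hard. It lies in NP, because the sequence of moves in Lemma~\ref{lem:game} below is a certificate of polynomial size.

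Next take $n=p+1$. List each subset $S$ with $p$ elements twice, once positive with $w=1$ and once negative with $w=p-1$. Then \eqref{eq:system} says that $\sum_{\alpha\in S}\xi_\alpha=r$ for all such $S$, that is, $\xi_\alpha=r/p$ for all $\alpha$. This proves Theorem~\ref{thm:sat}.

Proposition~\ref{prop:count} is proved in Section~\ref{sec:excav}. Section~\ref{sec:game} turns the slices of a honeycomb into the moves of a game, which is used in Section~\ref{sec:encode} to prove Proposition~\ref{prop:encode}.

\section{Excavation}\label{sec:excav}
In the periodic setting, a subset of $\ZZ^3$ invariant under $\omega$ is finite modulo $\omega$ exactly when the differences between $i/\omega_1$, $j/\omega_2$, $k/\omega_3$ are bounded on it. We use this repeatedly. For instance, it shows that the sums defining $m_s$, $\lambda$ and the boundaries are finite.

Let us check that $\fug(\Gamma)$ is a finite product. The fugacity of $v=(i,j,k)$ is $1$ if $d=0$. It is also $1$ if $\Gamma(i',j,k')=0$ for all $i'\le i$, $k'\le k$, since then $a=b=\delta=0$ and $d=d'$. For any other $v$, the support of $\Gamma$ contains a point $(i,j',k)$ with $j'<j$ and a point $(i',j,k')$ with $i'\le i$, $k'\le k$. Modulo $\omega$ there are finitely many such $v$.

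\subsection{The honeycomb of a triple}
Given three flags, let $U(v)=F_i\cap G_j\cap H_k$ and $\mathbf d(v)=\dim U(v)$. In the periodic setting, dimensions of lattices are taken relative to a fixed lattice. Write $\Delta_s\mathbf d(v)=\mathbf d(v)-\mathbf d(v-e_s)$, and define
\[
\Gamma(F,G,H)=\Delta_1\Delta_2\Delta_3\mathbf d.
\]
This function is invariant under $\omega$. It vanishes at $v$ if one of the three spaces $F_{i-1},G_{j-1},H_{k-1}$ contains the space $F_i$, $G_j$ or $H_k$ of another flag. It also vanishes if one of the flags does not jump at $v$. So its support is finite modulo $\omega$.

Since $U(v-e_2)\cap U(v-e_3)=U(v-e_2-e_3)$, we have
\[
\Delta_2\Delta_3\mathbf d(v)=\dim\frac{U(v)}{U(v-e_2)+U(v-e_3)}\ge0.
\]
For fixed $j,k$, this is $0$ when $i\ll0$ and $\pos(G,H)_{jk}$ when $i\gg0$. Hence it equals $m_1(v)$, and the boundary $B$ is $\pos(G,H)$. The two other directions are alike. Thus $\Gamma(F,G,H)$ is a honeycomb with the stated boundaries. In the same way, $\Delta_2\mathbf d=\lambda$.

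\subsection{A single cube}
\begin{lem}\label{lem:cube}
Let $Y_1,Y_3$ be subspaces of a finite-dimensional space $X$, with
\[
\dim(Y_1\cap Y_3)=\delta,\quad\dim Y_1=\delta+a,\quad\dim Y_3=\delta+b,\quad\dim X/(Y_1+Y_3)=d'.
\]
Let $0\le d\le\min(a,b)+d'$. The number of $d$-dimensional subspaces of $X$ which meet both $Y_1$ and $Y_3$ trivially is $q^{\delta d}f(a,b,d,d')$, and it is positive.
\end{lem}
\begin{proof}
Such a subspace embeds in $X/(Y_1\cap Y_3)$, and each $d$-dimensional subspace of that quotient has $q^{\delta d}$ lifts of the same dimension. So we may assume $\delta=0$.

Given $S\subset Y_3$ of dimension $s$, the number of $d$-dimensional subspaces which contain $S$ and meet $Y_1$ trivially is $q^{a(d-s)}\qbin{b+d'-s}{d-s}$. M\"obius inversion in the lattice of subspaces of $Y_3$ gives \eqref{eq:f}.

For positivity, write $X=Y_1\oplus Y_3\oplus Y'$. Add to $Y'$ the graph of an isomorphism between subspaces of $Y_1$ and $Y_3$ of dimension $\min(a,b)$. The result has dimension $\min(a,b)+d'$ and meets $Y_1$ and $Y_3$ trivially.
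\end{proof}

The labels \eqref{eq:labels} satisfy the hypothesis on $d$, because $a+d'-d=m_1(v)$ and $b+d'-d=m_3(v)$ are nonnegative.

\subsection{Proof of Proposition~\ref{prop:count}}
Fix $F$, $H$, and a honeycomb $\Gamma$ with third boundary $C=\pos(F,H)$. Put
\[
\sigma(i,j,k)=\sum_{j'>j}\lambda(i,j',k),
\]
which is a finite sum of nonnegative terms. Call a family of subspaces $U(v)\subset V$, $v\in\ZZ^3$, {\em admissible}\/ if for all $v=(i,j,k)$:
\begin{enumerate}
\item $U(v)$ has codimension $\sigma(v)$ in $F_i\cap H_k$, and is contained in $U(v+e_2)$;
\item $U(v)\cap F_{i-1}=U(v-e_1)$ and $U(v)\cap H_{k-1}=U(v-e_3)$;
\item $U(v-\omega)=\pi U(v)$, in the periodic setting.
\end{enumerate}

If $\Gamma(F,G,H)=\Gamma$, the family $F_i\cap G_j\cap H_k$ is admissible, since $\Delta_2\mathbf d=\lambda$. Conversely, given an admissible family, let $G_j=\bigcup_{i,k}U(i,j,k)$. By (2), $G_j$ is a subspace and $F_i\cap G_j\cap H_k=U(i,j,k)$. By (1), the $G_j$ increase and $\dim G_j/G_{j-1}=\sum_{i,k}\Gamma(i,j,k)$.

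In the finite setting, (1) also gives $G_j=0$ for $j\ll0$ and $G_j=V$ for $j\gg0$. In the periodic setting, (3) gives $G_{j-\omega_2}=\pi G_j$. Moreover $G_j$ contains a lattice, as $\sigma(i,j,k)=0$ for $i\ll0$. So $G_j$ is an open $\FF_q[[\pi]]$-submodule of $V$. The dimension of $G_j/\pi G_j$ is the sum of $\Gamma$ over $\ZZ^3/\ZZ\omega$, which is the sum of $C$ over one period, namely $N$. Hence $G_j$ is a lattice.

In both settings $G$ is a flag, and $\Gamma(F,G,H)=\Gamma$ by (1). It therefore remains to count admissible families.

Define the {\em height}\/ of $(i,j,k)$ as $i/\omega_1-2j/\omega_2+k/\omega_3$, or as $i-2j+k$ in the finite setting. It is invariant under $\omega$ and takes a discrete set of values. Conditions (1) and (2) at $v$ involve only $v$ and the three points $v-e_1$, $v+e_2$, $v-e_3$, which have smaller height. If $\sigma(v)\ne0$, then some point of the support of $\Gamma$ has smaller height than $v$. So below a certain height $\sigma$ vanishes, and $U(v)=F_i\cap H_k$ is forced. We can thus choose the spaces in order of increasing height, making one choice for each orbit of $\omega$ and propagating it by (3).

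Let $v=(i,j,k)$, with labels \eqref{eq:labels}. We count the choices for $U'=U(v-e_2)$. The seven other corners of the cube are already known. Write them as
\begin{align*}
W&=U(v),&W_1&=U(v-e_1),&W_3&=U(v-e_3),&W_{13}&=U(v-e_1-e_3),
\end{align*}
and $U_1,U_3,U_{13}$ for the spaces at the last three points shifted by $-e_2$. By the conditions already imposed,
\[
W_1\cap W_3=W_{13},\qquad U_1\cap W_3=U_3\cap W_1=U_{13}.
\]
We need $U'\subset W$ of codimension $\lambda(v)$, with $U'\cap W_1=U_1$ and $U'\cap W_3=U_3$.

Let $X=W/(U_1+U_3)$, and let $Y_1,Y_3$ be the images of $W_1,W_3$ in $X$. The modular law gives
\[
Y_1\cong W_1/U_1,\qquad Y_3\cong W_3/U_3,\qquad Y_1\cap Y_3\cong W_{13}/U_{13}.
\]
These spaces have dimensions $\lambda(v-e_1)=\delta+a$, $\lambda(v-e_3)=\delta+b$ and $\delta$. Furthermore $X/(Y_1+Y_3)=W/(W_1+W_3)$ has dimension
\[
C_{ik}-\Delta_1\Delta_3\sigma(v)=C_{ik}-\sum_{j'>j}\Gamma(i,j',k)=d'.
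\]
The conditions on $U'$ say that it is the preimage of a subspace of $X$ meeting $Y_1$ and $Y_3$ trivially. Since $\lambda(v)=\delta+a+b+d'-d$, that subspace must have dimension $d$.

By Lemma~\ref{lem:cube}, the number of choices is the fugacity of $v$. It is positive, and it does not depend on the earlier choices. The product over $v\in\ZZ^3/\ZZ\omega$ is $\fug(\G\hspace{0pt}amma)$.\qed

\begin{rmk*}
Each $\fug(\Gamma)$ is a monic polynomial in $q$, of degree $\sum_v m_2(v-e_2)\lambda(v)$. So the degree of $c^{A,B}_C$ is the maximum of this quadratic form over all honeycombs, and its leading coefficient is the number of honeycombs attaining the maximum.
\end{rmk*}

\section{Honeycombs as token games}\label{sec:game}
From now on $\omega=0$. We view a matrix with entries in $\ZZ_{\ge0}$ as a board carrying tokens, with rows numbered downwards and columns numbered to the right.

A {\em chain}\/ is a sequence of occupied cells $z_1,\dots,z_h$, $h\ge1$, whose rows strictly increase and whose columns strictly decrease. The corresponding {\em move}\/ removes a token from each $z_s$, and for each $1\le s<h$ adds a token at
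\[
(\row\,z_{s+1},\ \col\,z_s).
\]
The {\em type}\/ of the move is $(\row\,z_1,\col\,z_h)$, and the cells $z_s$ with $1<s<h$ are called {\em intermediate}. For complete flags, moves of this kind appear in \cite{SSV}.

The following properties of a move of type $(\rho,\kappa)$ will be used without comment. Row $\rho$ and column $\kappa$ each lose one token. Rows above $\rho$ do not change. In any other row, at most one token changes; it moves to the right, and not beyond $\col\,z_1$. In any column other than $\kappa$, tokens only move down.

Let $C$ be a board with $N$ tokens. A {\em schedule}\/ is a list of types $(\rho_1,\kappa_1),\dots,(\rho_N,\kappa_N)$ in which each row and each column occurs as many times as it has tokens. It defines matrices $A$ and $B$ by
\[
A_{\rho_{N+1-j},\,j}=B_{j,\,\kappa_{N+1-j}}=1\qquad(1\le j\le N),
\]
all other entries being zero. A {\em play of level $r$}\/ starts from the board $rC$ and makes $r$ moves of type $(\rho_1,\kappa_1)$, then $r$ moves of type $(\rho_2,\kappa_2)$, and so on.

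\begin{lem}\label{lem:game}
$c^{rA,rB}_{rC}\ne0$ if and only if there is a play of level $r$.
\end{lem}
\begin{proof}
Any flag $G$ can be refined to a complete flag. Merging consecutive steps of $G$ adds the corresponding columns of $\pos(F,G)$ and the corresponding rows of $\pos(G,H)$. We may therefore replace $C$ by $rC$, repeat each type $r$ times, and assume $r=1$.

Let $\Gamma$ be a honeycomb with boundaries $A,B,C$, and fix $j$. The inequalities $m_1,m_3\ge0$ on the slice $j$ say that $\lambda(\cdot,j,\cdot)$ is nondecreasing in both variables. Its limit is $\sum_iA_{ij}$. So the slice vanishes unless $1\le j\le N$, and in that case $\lambda(\cdot,j,\cdot)$ is the indicator function of a finite union of quadrants.

List the minimal cells of this union as $z_1,\dots,z_h$, by increasing row and hence by decreasing column. The slice $\Gamma(\cdot,j,\cdot)$ equals $1$ at the $z_s$, equals $-1$ at the cells $(\row\,z_{s+1},\col\,z_s)$, and vanishes elsewhere. Its only nonzero row sum is in $\row\,z_1$, and its only nonzero column sum is in $\col\,z_h$.

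The boards $M_j=m_2(\cdot,j,\cdot)$ satisfy $M_N=C$, $M_0=0$ and $M_{j-1}=M_j-\Gamma(\cdot,j,\cdot)$. The inequality $M_{j-1}\ge0$ says that the $z_s$ are occupied in $M_j$. So $M_N,\dots,M_0$ is a play. Conversely, the differences between the successive boards of a play form a honeycomb. Now apply Theorem~\ref{thm:rule}.
\end{proof}

If $\rho$ is the top nonempty row and $\kappa$ the leftmost nonempty column, a move of type $(\rho,\kappa)$ is always possible. Indeed either the cell $(\rho,\kappa)$ is occupied, or any token in row $\rho$ and any token in column $\kappa$ form a chain. The row and column totals after a list of moves depend only on the types. Hence a partial schedule can be completed with such types, without affecting the existence of a play at any level.

\section{Encoding inequalities}\label{sec:encode}
We now prove Proposition~\ref{prop:encode}. Fix a system.

\subsection{The board}
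We use the following cells, each in its own row and its own column:
\begin{itemize}
\item three cells $P_\alpha,Q_\alpha,Q'_\alpha$ for each variable $\alpha$;
\item two cells $R_{\alpha c},R'_{\alpha c}$ for each pair with $\alpha\in S_c$;
\item two cells $D_c,D'_c$ for each index $c$.
\end{itemize}
The board $C$ has $w_c$ tokens on each of $D_c$ and $D'_c$, and one token on each of the other cells. We call the row of $R_{\alpha c}$ a {\em relay}, positive or negative according to $c$.

The rows are grouped into {\em zones}\/ $0,1,\dots,m$, from top to bottom. Zone $0$ consists of one block for each variable, with block $n$ at the top and block $1$ at the bottom. From top to bottom, block $\alpha$ contains
\[
P_\alpha,\quad\text{the positive }R_{\alpha c},\quad Q_\alpha,\quad\text{the negative }R_{\alpha c},\quad Q'_\alpha,
\]
each group of relays being listed by decreasing $c$. Zone $c\ge1$ contains $D_c$, then the $R'_{\alpha c}$, then $D'_c$.

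The columns are grouped into zones $0,1,\dots,m+1$, from left to right. Zone $0$ contains all the $Q'_\alpha$, then all the $Q_\alpha$. Zone $c$, for $1\le c\le m$, contains the $R'_{\alpha c}$, then the $R_{\alpha c}$, then $D_c$, then $D'_c$. Zone $m+1$ contains the $P_\alpha$. Orders which we have not specified are arbitrary.

Write $\langle X,Y\rangle$ for the type $(\row\,X,\col\,Y)$. The schedule has three parts.
\begin{enumerate}
\item For $\alpha=1,\dots,n$ in turn: first $\langle P_\alpha,Q_\alpha\rangle$, then $\langle Q_\alpha,Q'_\alpha\rangle$, then the {\em offers}\/ $\langle R_{\alpha c},R'_{\alpha c}\rangle$, from the bottom relay of the block to the top one.
\item For $c=1,\dots,m$: the {\em test}\/ $\langle D_c,D'_c\rangle$, repeated $w_c$ times.
\item The completion described at the end of Section~\ref{sec:game}.
\end{enumerate}
This defines $A$ and $B$. If all $w_c=1$, every row and column of $C$ has one token and occurs once in the schedule, so that $A,B,C$ are permutation matrices. By Lemma~\ref{lem:game}, it remains to show that parts (1) and (2) can be played at level $r$ if and only if \eqref{eq:system} has a solution of level $r$.

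A token in the row of $R_{\alpha c}$ or of $D_c$ is called {\em excited}\/ if its column lies in a zone greater than $c$. Initially no token is excited.

\subsection{From solutions to plays}
Let $(\xi_\alpha)$ be a solution of level $r$. We play block $\alpha$ as follows.

In $\xi_\alpha$ of the $r$ moves $\langle P_\alpha,Q_\alpha\rangle$, take as intermediate cells all the positive $R_{\alpha c}$. In the others, take no intermediate cell. Each positive relay now has $\xi_\alpha$ excited tokens, and the row of $Q_\alpha$ has at least $r-\xi_\alpha$ tokens in the column of $P_\alpha$.

Start $r-\xi_\alpha$ of the moves $\langle Q_\alpha,Q'_\alpha\rangle$ from these tokens, with all the negative $R_{\alpha c}$ as intermediate cells. In the others, take no intermediate cell. Each negative relay now has $r-\xi_\alpha$ excited tokens.

Each offer $\langle R_{\alpha c},R'_{\alpha c}\rangle$ starts from a token of the relay and ends at $R'_{\alpha c}$. If that token is excited and $D_c$ is still occupied, take $D_c$ as an intermediate cell, which excites one token of its row. Otherwise take none.

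By \eqref{eq:system}, after all the offers, all $rw_c$ tokens in the row of $D_c$ are excited. They lie above and to the right of $D'_c$, whose tokens have not moved. So the tests can be played.

\subsection{From plays to solutions}
Consider any play of level $r$. We first note that {\em every token lies in a row zone no greater than its column zone}. This holds initially. It is preserved by a move, since a new token lies weakly above the row of $z_h$ and to the right of its column.

{\em The relays.} All moves made before the turn of block $\alpha$ start below that block. When its turn comes it is therefore in its initial state. In particular the moves $\langle P_\alpha,Q_\alpha\rangle$ end at the cell $Q_\alpha$, and the moves $\langle Q_\alpha,Q'_\alpha\rangle$ end at $Q'_\alpha$.

Let $\xi_\alpha$ be the number of moves $\langle P_\alpha,Q_\alpha\rangle$ which have an intermediate cell. After these $r$ moves, each positive relay has at most $\xi_\alpha$ excited tokens. Throughout them, the tokens of the positive relays lie in the column of $P_\alpha$ or in zones $1,\dots,m_0$. An intermediate cell is strictly to the left of $P_\alpha$, so it lies in one of those zones. Hence the row of $Q_\alpha$ ends up with $\xi_\alpha$ tokens in zones at most $m_0$, and $r-\xi_\alpha$ tokens in the column of $P_\alpha$.

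The tokens of the negative relays lie in zones greater than $m_0$. A move $\langle Q_\alpha,Q'_\alpha\rangle$ can therefore have an intermediate cell only if it starts in the column of $P_\alpha$. So each negative relay gets at most $r-\xi_\alpha$ excited tokens. These moves do not change the positive relays. Since the offers go from bottom to top, no relay changes again before its own offers.

{\em The row of $D_c$.} Suppose that a move of type $(\rho,\kappa)$, from part (1) or (2), increases the number of excited tokens in this row. Then its chain contains a cell $z_s$ of this row, with $s\ge2$, in a column zone at most $c$. So $\kappa$ lies in a zone at most $c$. On the other hand $z_h$ lies in a row zone at least $c$, so $\kappa$ lies in a zone at least $c$, by our first remark.

Thus $\kappa$ is in zone $c$. The move is not a test for $c$, because $s\ge2$, so it is an offer $\langle R_{\alpha c},R'_{\alpha c}\rangle$. It excites a single token, and $z_1$ must lie in a column zone greater than $c$. In other words, the move uses up an excited token of the relay.

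It follows that when the tests for $c$ begin, the number of excited tokens in the row of $D_c$ is at most $\sum_{\alpha\in S_c}\xi_\alpha$ if $c$ is positive, and at most $\sum_{\alpha\in S_c}(r-\xi_\alpha)$ if $c$ is negative.

{\em The tests.} The tokens in the column of $D'_c$ only move down, so none of them ever lies in the row of $D_c$. Each of the $rw_c$ tests for $c$ must therefore start strictly to the right of that column. As it is the last column of zone $c$, each test removes an excited token. This gives \eqref{eq:system}, and completes the proof of Proposition~\ref{prop:encode}.\qed

\appendix
\section{Small fugacities}\label{app:fug}
The polynomial $f(a,b,d,d')$ is symmetric in $a$ and $b$, by Lemma~\ref{lem:cube}. One has
\begin{align*}
f(a,b,0,d')&=1,&f(a,0,d,d')&=q^{ad}\qbin{d'}{d},\\
f(1,1,1,0)&=q-1,&f(1,1,1,1)&=q^2+q-1,\\
f(1,1,2,1)&=q^2-q,&f(2,1,1,0)&=q^2-1,\\
f(2,2,1,0)&=(q+1)(q^2-1),&f(2,2,2,0)&=(q^2-1)(q^2-q).
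\end{align*}
For example, $f(1,1,1,1)$ counts the points of a projective plane other than two given ones, and $f(2,2,2,0)=|GL_2(\FF_q)|$.

\section{Example of failure of saturation}
Take three variables, and list each of $\{1,2\}$, $\{1,3\}$, $\{2,3\}$ once with a positive and once with a negative index, with all $w_c=1$. The board has $9+24+12=45$ tokens, so $A,B,C$ are permutations in $\mathcal S_{45}$.

Each block has two positive relays $R_1,R_2$ and two negative relays $R_3,R_4$, numbered from the top. At level $1$, the two plays of the first two moves which excite the most tokens are shown below. We record the column of the token left in each row.
\[
\begin{array}{c|ccccc}
\text{row}&R_1&R_2&R_3&R_4&Q'\\\hline
\xi=1&P&R_1&R_3&R_4&R_2\\
\xi=0&R_1&R_2&P&R_3&R_4
\end{array}
\]
The first line excites the positive relays and the second excites the negative ones, and no play excites relays of both kinds. Passing all six tests would amount to colouring the vertices of a triangle properly with two colours, so $c^{A,B}_C=0$. At level $2$, each block can play both lines once. Every $D_c$ then receives two excited tokens, and $c^{2A,2B}_{2C}\ne0$.

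\end{document}
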